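\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bir}{\dashrightarrow}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\title{Bounding the number of flips by Hodge numbers}
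\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the length of every sequence of flips starting with a smooth projective
variety of dimension $5$ or $6$ by an explicit linear function of its Hodge numbers.
In dimension $5$ the same bound holds when arbitrary flops are inserted between the flips.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. Flips are taken with respect to the canonical divisor,
without boundary, and need not be extremal. The remaining conventions are collected in
section 2.

The effective termination problem asks for a bound on the number of steps of the minimal
model program (MMP) which does not depend on the choices made, preferably in terms of the
topology of the initial variety. For smooth threefolds there is a bound in terms of the
Picard number \cite{CZ}. Han, Liu and Zhuang \cite{HLZ} treat MMPs of general type in
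dimension at most $5$, and their bounds involve local volumes as well as topological
invariants. Termination itself is known for terminal fourfolds \cite{KMM}, and has recently
been obtained for lc fourfolds with rational boundary \cite{OAI} and for klt pairs with big
boundary \cite{H}.

The closest result to ours is due to Ji \cite{J}. He proves that flips terminate in
dimension at most $6$ if the initial variety is $\Q$-factorial and has \emph{difficulty
zero}, that is, if all exceptional divisors over it have log discrepancy at least $2$.
Smooth varieties and Gorenstein terminal varieties have difficulty zero. His proof uses a
lexicographically decreasing triple of integers. It gives no bound, because the second
entry may jump by an uncontrolled amount when the first one drops, and it does not allow
flops between the flips. We prove the following, with no positivity assumption on $K_X$.

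\begin{thm}\label{t-main}
Let $X$ be a smooth projective variety of dimension $d$ and put
$p=h^{2,2}(X)-h^{1,1}(X)$. Then any sequence of flips starting with $X$ has length at most
$$
p\ \ \text{if $d=4$},\qquad 2p\ \ \text{if $d=5$},\qquad
2p+h^{3,3}(X)-1\ \ \text{if $d=6$}.
$$
\end{thm}

For every $d\ge 4$ and every value of $p$ there are sequences of length $p$
(Example \ref{e-sharp}). So the bound for fivefolds is optimal up to a factor of $2$.

By a \emph{descending chain} we mean a sequence $X_0\bir X_1\bir\cdots$ of isomorphisms in
codimension one between projective varieties, none of which decreases any log discrepancy.
Any mixture of flips and flops is a descending chain. Kawamata's descending chain conjecture
for the $K$-order \cite{Ka2} predicts that only finitely many steps of such a chain are flips.

\begin{thm}\label{t-flops}
Let $X$ be a projective fivefold of difficulty zero. Then the number of flips in a
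descending chain starting with $X$ is bounded by a constant depending only on $X$. If $X$ is
smooth, one can take $2(h^{2,2}(X)-h^{1,1}(X))$.
\end{thm}

Both theorems follow from a statement valid in every dimension. It involves three integers
$\delta(X)$, $\tau(X)$ and $r(X)$, see Definition \ref{d-inv}. If $X$ is smooth, then
$\delta(X)=h^{2,2}(X)-h^{1,1}(X)$, $\tau(X)=0$ and $r(X)\le h^{3,3}(X)$.

\begin{thm}\label{t-all}
Consider a descending chain starting with a projective variety $X$ of dimension $d\ge 4$ and
difficulty zero. Summing over all the flips in the chain,
\begin{enumerate}
\item the flipping loci have at most $\delta(X)$ components of codimension $2$;
\item the flipped loci have no component of codimension $2$, and at most
$\delta(X)+\tau(X)$ components of codimension $3$;
\item if every step of the chain is a flip, then at most $\delta(X)+\tau(X)+r(X)-1$ of the
flipping loci have codimension $\le 3$.
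\end{enumerate}
\end{thm}

Divisorial contractions can be included as long as they preserve difficulty zero.

\begin{thm}\label{t-mmp}
Let $X$ be a smooth projective variety with $4\le \dim X\le 6$. An MMP on $K_X$ in which every
divisorial contraction has discrepancy at least $1$ has fewer than
$2h^{2,2}(X)+h^{3,3}(X)+\rho(X)^2$ birational steps.
\end{thm}

\begin{cor}\label{c-movable}
Let $X$ be as in Theorem \ref{t-main}, and assume that $K_X$ is numerically a limit of movable
divisors. Then every MMP on $K_X$ reaches a minimal model within the number of steps given there.
\end{cor}

We do not solve the effective termination problem for the whole MMP in these dimensions.
After a contraction of discrepancy less than $1$, infinitely many divisors of log discrepancy
less than $3$ lie over the singular locus, and our count breaks down. Nor do we
bound the steps of a descending chain which are not flips.

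The divisors that we attach to a flip, and the use of the rank $r(X)$, are as in \cite{KMM}
and \cite{J}. The new ingredient is $\delta(X)$. We show that it drops by exactly the number
of divisors whose log discrepancy leaves the value $2$, and that it is never negative. It
plays the role of the difference $h_{\rm st}^{2,2}-h_{\rm st}^{1,1}$ of Batyrev's stringy Hodge
numbers \cite{B}. For threefolds, Olano \cite{O} studied this difference by comparing local
class groups with divisors of discrepancy one. We need such a comparison along singular strata
of positive dimension, where monodromy has to be taken into account.

\section{Basics}

Unless stated otherwise, $X$ and $Y$ denote normal projective varieties of dimension $d\ge 4$
with $\Q$-Cartier canonical divisor. We write $X^{\reg}$ for the smooth locus and $a(E,X)$
for the log discrepancy of a prime divisor $E$ over $X$. Cohomology has rational coefficients
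when none are shown. A variety of difficulty zero is terminal. Terminal singularities are
rational and occur in codimension at least $3$ \cite[5.18, 5.22]{KM}.

\begin{defn}\label{d-flip}
A \emph{flip} $X\bir X^+$ is given by small projective birational morphisms
$X\to Z\leftarrow X^+$ of normal projective varieties, which are not isomorphisms, such that
$-K_X$ and $K_{X^+}$ are ample over $Z$. Their exceptional loci $F\subset X$ and
$F^+\subset X^+$ are the \emph{flipping locus} and the \emph{flipped locus}.

We write $X\succeq Y$ if we are given a birational map $X\bir Y$ which is an isomorphism in
codimension one and satisfies $a(E,X)\le a(E,Y)$ for every $E$. Thus a descending chain is a
sequence $X_0\succeq X_1\succeq\cdots$. If $X$ has difficulty zero and $X\succeq Y$, then
$Y$ has difficulty zero.
\end{defn}

\begin{rem}\label{r-flip}
For a flip we have $X\setminus F\simeq X^+\setminus F^+$ and $X\succeq X^+$. Moreover,
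$a(E,X)<a(E,X^+)$ if and only if the centre of $E$ on $X$ lies in $F$, if and only if its centre
on $X^+$ lies in $F^+$ \cite[Lemma 3.38]{KM}. Hence the pullbacks of $K_X$ and $K_{X^+}$ to the
normalised graph differ by a nonzero divisor which maps finitely into $F\times F^+$. This gives
the inequality of \cite[Lemma 5-1-17]{KMM},
\begin{equation}\label{e-dim}
\dim F+\dim F^+\ge d-1.
\end{equation}
\end{rem}

\begin{rem}[{Cf.\ \cite[\S\S 2--3]{J}}]\label{r-low}
Let $X$ be terminal. If the centre of $E$ meets $X^{\reg}$, then $a(E,X)$ is an integer. It
equals $2$ exactly when the centre has codimension $2$ and $E$ is obtained by blowing up its
generic point.

Let $\pi\colon W\to X$ be a projective resolution which is an isomorphism over $X^{\reg}$ and
such that $D=\pi^{-1}(\Sing X)=\bigcup D_j$ is a simple normal crossing divisor. If $E$ has centre in
$\Sing X$ and is not one of the $D_j$, then
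\begin{equation}\label{e-low}
\begin{split}
a(E,X)&=a(E,W)+\sum_j (a(D_j,X)-1)\ord_E D_j\\
&\ge 1+\min_j a(D_j,X)>2.
\end{split}
\end{equation}
The same computation applies to divisors over open subsets of the analytic space of $X$. Put
$$
\cS(X)=\{E \mid a(E,X)=2 \text{ and the centre of $E$ lies in } \Sing X\},
$$
$$
\cT(X)=\{E\mid 2<a(E,X)<3\}.
$$
If $X$ has difficulty zero, then both sets consist of components of $D$ by \eqref{e-low}, so they are
finite.

Over every singular point of a terminal threefold there is a divisor of log discrepancy at
most $2$. This is due to Kawamata \cite{Ka1} for index $>1$ and to Markushevich \cite{M} for
index $1$. Apply this to the intersection of $X$ with $d-3$ general hyperplanes. By
\eqref{e-low} the divisor appears on the resolution induced by $\pi$. It follows that every
component of $\Sing X$ of codimension $3$ is the centre of some $D_j$ with $a(D_j,X)\le 2$.
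\end{rem}

\begin{rem}\label{r-gysin}
We refer to \cite{PS} for mixed Hodge theory. For a smooth variety $V$, let $w_k(V)$ be the
dimension of the $(2,2)$-component of $\Gr^W_4H^k(V,\C)$. Let $U\subset V$ be a dense open subset
with complement $Z$. Then $H^5_Z(V)$ has weights $\ge 5$, so $\Gr^W_4H^4(V)\to\Gr^W_4H^4(U)$ is
surjective and $w_4(U)\le w_4(V)$. Assume now that $Z$ has codimension $\ge 2$, with $m$
components of codimension $2$. Then $H^2(V)=H^2(U)$, and there is an exact sequence
$$
0\to H^3(V)\to H^3(U)\to \Q(-2)^m\to H^4(V)\to H^4(U)\to H^5_Z(V).
$$
Therefore $w_4(V)\le w_4(U)+m$ and
\begin{equation}\label{e-gysin}
w_4(V)-w_3(V)=w_4(U)-w_3(U)+m.
\end{equation}

We also use the Lefschetz theorem in the following form \cite[Part II, 1.2]{GM}: if $V$ is a smooth
locally closed subvariety of a projective space and $H$ is a general hyperplane, then
$H^k(V)\to H^k(V\cap H)$ is injective for $k<\dim V$. In particular, if $X$ is terminal, then
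$H^2(X^{\reg})$ injects into the cohomology of a smooth projective surface, so it is pure of
weight $2$.
\end{rem}

\begin{defn}\label{d-inv}
For $X$ of difficulty zero we put $\tau(X)=\#\cT(X)$ and
$$
\delta(X)=w_4(X^{\reg})-w_3(X^{\reg})+\#\cS(X)-h^{1,1}(X^{\reg}).
$$
For any variety $U$ of dimension $d$, let $r(U)$ be the dimension of the subspace of the
Borel--Moore homology $H^{BM}_{2d-6}(U)$ spanned by the closed subvarieties of codimension $3$.
Note that $r(U)\ge 1$ if $U$ is projective.
\end{defn}

\begin{rem}\label{r-link}
Let $X$ be terminal, let $\pi$ and $D$ be as in Remark \ref{r-low}, and let $T$ be a component of
$\Sing X$ of codimension $3$. Choose a smooth dense open subset $T^\circ\subset T$ such that
$X^\circ=X^{\reg}\cup T^\circ$ is open in $X$, this decomposition of $X^\circ$ is a Whitney
stratification, and all strata of $D\cap\pi^{-1}(X^\circ)$ are smooth over $T^\circ$.

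A transversal slice at $t\in T^\circ$ is an isolated threefold singularity. It is resolved by
$\pi$, with exceptional divisor $D_t=\pi^{-1}(t)$. Its link $L_t$ is a compact oriented
$5$-manifold. If $j\colon X^{\reg}\to X$ is the inclusion, then
$\cH^k_T=(R^kj_*\Q)|_{T^\circ}$ is a local system with stalks $H^k(L_t)$, and $\cH^3_T$ is dual to
$\cH^2_T$ by Poincar\'e duality. We put
$$
I^k_T=H^0(T^\circ,\cH^k_T).
$$
We will need two known results.
\begin{enumerate}
\item For a resolution of an isolated singularity of dimension $n$, the cohomology of the
exceptional fibre surjects onto that of the link in degrees $<n$ \cite[Chapter 6]{PS}. So
$H^2(D_t)\to H^2(L_t)$ is surjective.
\item If $G$ is a Weil divisor on a complex analytic space with klt singularities, then
$\bigoplus_{m\ge 0}\cO(mG)$ is locally finitely generated \cite{F}. Its $\Proj$ is then a small
modification on which the birational transform of $G$ is $\Q$-Cartier, cf.\ \cite[Lemma 6.2]{KM}.
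\end{enumerate}
\end{rem}

\begin{exa}\label{e-sharp}
The blowup of $\PP^d$ at a point is a $\PP^1$-bundle over $\PP^{d-1}$. Blow up $k$ further
points, in distinct fibres. The result has $h^{1,1}=h^{2,2}=k+2$, and the birational transforms of
the $k$ fibres have normal bundle $\cO(-1)^{d-1}$. The inverse standard flips, performed over
$\PP^{d-1}$, replace these curves with copies of $\PP^{d-2}$ with normal bundle $\cO(-1)^2$. We get
a smooth projective variety with $h^{2,2}-h^{1,1}=k$ which starts a sequence of $k$ flips.
\end{exa}

\section{Proofs}

\begin{lem}\label{l-link}
In the setting of Remark \ref{r-link}, the pairing $I^2_T\times I^3_T\to\Q$ is perfect, and
$\dim I^2_T$ is at most the number of divisors in $\cS(X)$ with centre $T$.
\end{lem}

\begin{proof}
The fibres of $\pi$ over $X^\circ$ have dimension at most $2$ and $R^2\pi_*\cO_W=0$. Hence
$H^2(D_t,\cO_{D_t})=0$ for $t\in T^\circ$. Since $D_t$ has simple normal crossings, this group is
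$\Gr^0_FH^2(D_t,\C)$. The Hodge types $(a,b)$ of $H^2(D_t)$ satisfy $a,b\ge 0$ and $a+b\le 2$, so only
$(1,1)$ occurs. In particular $H^2(D_t)$ is pure, and it injects into the cohomology of the
normalisation of $D_t$. Thus $(R^2\pi_*\Q)|_{T^\circ}$ is a polarisable variation of Hodge structure
of type $(1,1)$. Its monodromy preserves a lattice and a definite form, so it is finite. By
Remark \ref{r-link}(1), $\cH^2_T$ is a quotient of this local system and has finite monodromy too.
The first claim follows.

For the second claim we work in the analytic topology of $X^\circ$. Let $\cC$ be the sheaf of Weil
divisors modulo Cartier divisors. It is supported on $T^\circ$. We first identify it with a
topological object, as in \cite{Fl}. Pushing down divisors shows that $\cC$ is the quotient of
$R^1\pi_*\cO_W^*$ by the subsheaf generated, locally over $X^\circ$, by the components of $D$. Since
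$X$ has rational singularities, the exponential sequence gives $R^1\pi_*\cO_W^*\simeq R^2\pi_*\Z$.
So $\cC|_{T^\circ}$ is a local system of finitely generated abelian groups. The same components span
the kernel of the surjection $(R^2\pi_*\Q)|_{T^\circ}\to\cH^2_T$. Therefore
$$
\cC|_{T^\circ}\otimes\Q\simeq\cH^2_T.
$$
After taking multiples, a basis of $I^2_T$ lifts to global sections $\alpha_1,\dots,\alpha_s$ of $\cC$.

Represent $\alpha_1$ locally by a Weil divisor $G$ and form $\Proj\bigoplus\cO(mG)$, using
Remark \ref{r-link}(2). This modification does not change if we add a Cartier divisor to $G$. So the
local modifications glue to a small modification of $X^\circ$, which is again terminal. The birational
transforms of the local representatives of $\alpha_2$ are well defined up to Cartier divisors, and
we can repeat the construction with them. After $s$ steps we have a proper small modification of
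normal analytic spaces
$$
f\colon Y^\circ\to X^\circ
$$
such that the transforms of the local representatives of all the $\alpha_i$ are $\Q$-Cartier. It is
crepant, and it is an isomorphism over $X^{\reg}$. Each $\alpha\in I^2_T$ now has a well defined degree
on each compact curve in a fibre of $f$. This degree is linear in $\alpha$, and is constant in
connected families of such curves.

Let $C_1,\dots,C_k$ be the components of the exceptional locus of $f$ which map onto $T^\circ$. Since
$f$ is small and $\dim T=d-3$, they have dimension $d-2$. As $Y^\circ$ is terminal, it is smooth at the
general point of $C_l$. Blowing up $C_l$ therefore gives a divisor over $X^\circ$ with centre $T^\circ$
and log discrepancy $2$. These $k$ divisors are distinct, and by \eqref{e-low} they are components of
$D\cap\pi^{-1}(X^\circ)$. So they are algebraic, and they belong to $\cS(X)$. It remains to show that
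$s\le k$.

The Stein factorisation of the map from the normalisation of $C_l$ to $T^\circ$ shows that the
components of the general fibres of $C_l\to T^\circ$ form a single connected family. Taking the degree
on each of these $k$ families defines a linear map $I^2_T\to\Q^k$. Let $\alpha$ be in its kernel and let
$t\in T^\circ$ be general. Then $\dim f^{-1}(t)\le 1$, and a multiple of $\alpha$ gives a line bundle
near $f^{-1}(t)$ whose class in $H^2(f^{-1}(t),\Z)$ is zero. Both spaces have rational singularities, so
$R^1f_*\cO_{Y^\circ}=0$, and the line bundle is trivial near $f^{-1}(t)$ by the exponential sequence.
Thus $\alpha$ vanishes at $t$. Being a section of a local system on the connected space $T^\circ$, it
is zero. So the map is injective and $s\le k$.
\end{proof}

\begin{prop}\label{p-positive}
If $X$ has difficulty zero, then $w_3(X^{\reg})\le\#\cS(X)$ and $\delta(X)\ge 0$.
\end{prop}

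\begin{proof}
Put $I^k=\bigoplus_T I^k_T$, where $T$ runs over the components of $\Sing X$ of codimension $3$, and let
$$
\phi_k\colon H^k(X^{\reg})\to I^k
$$
be the restriction map. Embed $X$ in a projective space and let $h$ be the hyperplane class. Let
$\Sigma$ be the intersection of $X$ with $d-3$ general hyperplanes, put
$\Sigma^\circ=\Sigma\cap X^{\reg}$, and let $S\subset\Sigma^\circ$ be a general hyperplane section of
$\Sigma$. So $S$ is a smooth projective surface. The finite set $\Sigma\setminus\Sigma^\circ$ is
contained in $\bigcup T^\circ$ and meets every $T^\circ$, and $\Sigma$ is a transversal slice at each of
its points $x$. Thus $\Sigma^\circ$ is the interior of a compact oriented manifold with boundary
$\coprod L_x$, and evaluation at the points $x$ embeds $I^k$ in $\bigoplus H^k(L_x)$. We will use the
exact sequences
\begin{equation}\label{e-boundary}
H^k_c(\Sigma^\circ)\to H^k(\Sigma^\circ)\to\bigoplus_x H^k(L_x).
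\end{equation}

Consider the pairing $\sum_x\int_{L_x}\alpha\cup\beta$ on $I^2\times I^3$. It is the direct sum of
positive multiples of the pairings in Lemma \ref{l-link}, so it is perfect. By Stokes' theorem, the images of
$\phi_2$ and $\phi_3$ are orthogonal. Using the lemma again, we get
\begin{equation}\label{e-one}
\rank\phi_2+\rank\phi_3\le\dim I^2\le\#\cS(X).
\end{equation}

Next, $H^3(X^{\reg})\to H^3(\Sigma^\circ)$ is injective by the Lefschetz theorem, and
$H^3_c(\Sigma^\circ)$ has weights $\le 3$. By \eqref{e-boundary} and the strictness of morphisms of mixed
Hodge structures, $\ker\phi_3\subset W_3H^3(X^{\reg})$. Hence
\begin{equation}\label{e-two}
w_3(X^{\reg})\le\rank\phi_3.
\end{equation}
Together with \eqref{e-one}, this proves the first claim.

Finally, let $\alpha\in H^2(X^{\reg},\mathbb R)$ be a class of type $(1,1)$ with $\phi_2(\alpha)=0$ and
$h\cup\alpha=0$. By \eqref{e-boundary}, $\alpha|_{\Sigma^\circ}$ comes from a class $\alpha_c$ with
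compact support. Then
$$
\int_S\alpha\cup\alpha=\int_{\Sigma^\circ}h\cup\alpha\cup\alpha_c=0
\quad\text{and}\quad \int_S h\cup\alpha=0.
$$
So $\alpha|_S=0$ by the Hodge index theorem, and $\alpha=0$ by the Lefschetz theorem. Cup product with
$h$ is therefore injective on a subspace of $H^{1,1}(X^{\reg})$ of codimension at most $\rank\phi_2$. Its
image lies in the $(2,2)$-component of $W_4H^4(X^{\reg},\C)$, and the latter space equals
$\Gr^W_4H^4(X^{\reg},\C)$ because $X^{\reg}$ is smooth. Thus
\begin{equation}\label{e-three}
w_4(X^{\reg})\ge h^{1,1}(X^{\reg})-\rank\phi_2.
\end{equation}
Now \eqref{e-one}, \eqref{e-two} and \eqref{e-three} give $\delta(X)\ge 0$.
\end{proof}

\begin{prop}\label{p-drop}
If $X$ has difficulty zero and $X\succeq Y$, then
\begin{equation}\label{e-drop2}
\delta(X)-\delta(Y)=\#\{E\mid a(E,X)=2<a(E,Y)\},
\end{equation}
\begin{equation}\label{e-drop3}
(\delta+\tau)(X)-(\delta+\tau)(Y)=\#\{E\mid a(E,X)<3\le a(E,Y)\}.
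\end{equation}
\end{prop}

\begin{proof}
Choose a common smooth open subset $U$ of $X$ and $Y$ whose complement has codimension $\ge 2$ in both.
A divisor whose centre meets $U$ has the same log discrepancy on $X$ and on $Y$. Let $\mathcal A(X)$ be
the set of divisors $E$ with $a(E,X)=2$ whose centre does not meet $U$. By Remark \ref{r-low}, it
consists of $\cS(X)$ and of one divisor for each codimension $2$ component of $X^{\reg}\setminus U$. So
\eqref{e-gysin} gives
$$
\delta(X)=w_4(U)-w_3(U)-h^{1,1}(U)+\#\mathcal A(X),
$$
and similarly for $Y$. If $E\in\mathcal A(Y)$, then $E$ is exceptional over $X$, hence
$2\le a(E,X)\le a(E,Y)=2$. Thus $\mathcal A(Y)\subset\mathcal A(X)$, and the complement is the set in
\eqref{e-drop2}.

The set $\cT(Y)$ is obtained from $\cT(X)$ by removing the divisors with $a(E,Y)\ge 3$ and adding
those with $a(E,X)=2<a(E,Y)<3$. No divisor with $a(E,X)<2$ changes its log discrepancy, since such a
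divisor is not exceptional. So \eqref{e-drop3} follows from \eqref{e-drop2}.
\end{proof}

The next lemma is essentially contained in the proof of \cite[Theorem 1.1]{J}.

\begin{lem}\label{l-flip}
Let $X\bir X^+$ be a flip, where $X$ has difficulty zero. Let $m$ be the number of codimension $2$
components of $F$, and $s$ the number of codimension $3$ components of $F^+$. Then $\dim F^+\le d-3$, and
\begin{enumerate}
\item at least $m$ divisors satisfy $a(E,X)=2<a(E,X^+)$;
\item at least $s$ divisors satisfy $a(E,X)<3=a(E,X^+)$;
\item $r(X^+)\le r(X)+s$, with strict inequality if $\dim F\ge d-3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Remark \ref{r-flip} throughout. Any divisor with centre in $F^+$ satisfies
$a(E,X^+)>a(E,X)\ge 2$. By Remark \ref{r-low}, $F^+$ therefore contains no subvariety of codimension $2$
and no codimension $3$ component of $\Sing X^+$. So $X^+$ is smooth at the generic point of each
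codimension $3$ component of $F^+$, and blowing up these points gives (2). Blowing up the generic points
of the codimension $2$ components of $F$ gives (1).

For (3), put $U=X\setminus F\simeq X^+\setminus F^+$. Every cycle on $U$ extends to $X$, so
$r(U)\le r(X)$. If $\dim F\ge d-3$, the inequality is strict, because a subvariety of $F$ of dimension
$d-3$ has a nonzero class on the projective variety $X$ which restricts to zero on $U$. On the other
hand, the kernel of $H_{2d-6}(X^+)\to H^{BM}_{2d-6}(U)$ is the image of $H_{2d-6}(F^+)\simeq\Q^s$. Hence
$r(X^+)\le r(U)+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
It is enough to treat a finite chain $X=X_0\succeq\dots\succeq X_n$. All its members have difficulty
zero. By Proposition \ref{p-drop}, neither $\delta$ nor $\delta+\tau$ increases at any step. By the same
proposition and Lemma \ref{l-flip}, at a flip they drop by at least $m$ and $s$ respectively. Both are
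nonnegative on $X_n$ by Proposition \ref{p-positive}. This proves (1) and (2).

Suppose that all the steps are flips, and that $N$ of them have $\dim F\ge d-3$. Adding up the
inequalities of Lemma \ref{l-flip}(3) and using (2), we get
$$
1\le r(X_n)\le r(X)+\delta(X)+\tau(X)-N,
$$
which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flops}]
For each flip in the chain we have $\dim F\le 3$, $\dim F^+\le 2$ and, by \eqref{e-dim},
$\dim F+\dim F^+\ge 4$. So $\dim F=3$ or $\dim F^+=2$. By Theorem \ref{t-all}(1) and (2), there are at
most $2\delta(X)+\tau(X)$ flips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We have $\delta(X)=p$, $\tau(X)=0$ and $r(X)\le h^{3,3}(X)$. If $d=4$, then every flip in the sequence has
$\dim F^+\le 1$, hence $\dim F=2$ by \eqref{e-dim}, and we apply Theorem \ref{t-all}(1). The case $d=5$ is
contained in Theorem \ref{t-flops}. If $d=6$, then $\dim F^+\le 3$ and $\dim F+\dim F^+\ge 5$, so
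$\dim F^+=3$ or $\dim F\ge 3$. By Theorem \ref{t-all}(2) and (3), the first happens at most $p$ times and
the second at most $p+h^{3,3}(X)-1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mmp}]
Fix a finite initial part of the MMP. All the varieties $Y$ in it are $\Q$-factorial, and by the assumption
on the contractions they have difficulty zero. Put
$$
\mu(Y)=w_4(Y^{\reg})-w_3(Y^{\reg})+\#\cS(Y)+\#\cT(Y).
$$
Then $\mu(X)=h^{2,2}(X)$, and $\mu(Y)=\delta(Y)+\tau(Y)+h^{1,1}(Y^{\reg})\ge 0$. A flip does not change
$h^{1,1}(Y^{\reg})$. By \eqref{e-drop3} and Lemma \ref{l-flip}(2), it lowers $\mu$ by at least the number of
codimension $3$ components of the flipped locus. It does not enlarge $\cS$, because divisors with centre
in the flipped locus have log discrepancy $>2$.

Let $g\colon Y\to Y'$ be one of the divisorial contractions, with exceptional divisor $G$, and write
$K_Y=g^*K_{Y'}+cG$ where $c\ge 1$. Then
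$$
a(E,Y')=a(E,Y)+c\ord_EG.
$$
Let $E\ne G$ have centre in $G$. Then $a(E,Y')>2$, and $a(E,Y')\ge 3$ if the centre meets $Y^{\reg}$.
Therefore
$$
\cS(Y')\subset\cS(Y)\cup\{G\},\qquad \cS(Y')\cup\cT(Y')\subset\cS(Y)\cup\cT(Y)\cup\{G\}.
$$
Apply Remark \ref{r-gysin} to the common open subset $Y^{\reg}\setminus G$ of the two smooth loci. If
$g(G)$ has codimension $\ge 3$, we get $w_4((Y')^{\reg})\le w_4(Y^{\reg})$. If it has codimension $2$, we get
$w_4((Y')^{\reg})\le w_4(Y^{\reg})+1$, but then $G\notin\cS(Y')\cup\cT(Y')$. In both cases
$$
\mu(Y')\le\mu(Y)+w_3(Y^{\reg})+1\le\mu(Y)+\#\cS(Y)+1
$$
by Proposition \ref{p-positive}. If $g$ is the $k$-th divisorial contraction, then $\#\cS(Y)\le k-1$, so
$\mu$ increases by at most $k$. Also $r(Y')\le r(Y)$, because every cycle on $Y'$ with rational
coefficients is the pushdown of a cycle on $Y$.

Put $\rho=\rho(X)$. There are at most $\rho-1$ divisorial contractions. So the total number $\sigma$ of
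codimension $3$ components of the flipped loci satisfies
$$
\sigma\le h^{2,2}(X)+\tfrac12\rho(\rho-1).
$$
Put $d=\dim X$. At most $\sigma$ flips have $\dim F^+=d-3$. By Lemma \ref{l-flip}(3), at most
$h^{3,3}(X)-1+\sigma$ flips have $\dim F\ge d-3$. Since $d\le 6$, every flip is of one of these two kinds by
\eqref{e-dim}. The number of birational steps is thus at most
$$
2\sigma+h^{3,3}(X)-1+\rho-1<2h^{2,2}(X)+h^{3,3}(X)+\rho^2.
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-movable}]
The required flips exist by \cite{BCHM}. They preserve the property that the canonical divisor is a limit of
movable divisors. Such a divisor is nonnegative on the general curve of any family sweeping out a subvariety
of codimension at most one. So, as in \cite[Corollary 4.1]{J}, no divisorial contraction and no Mori fibre space
occurs, and Theorem \ref{t-main} applies.
\end{proof}

\end{document}
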